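\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\mathsf{e}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mcp}{\textsc{Maximum Coverage}}

\title{The Approximation Threshold of Maximum Coverage\\ with Small Sets and in Low Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
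\maketitle

\begin{abstract}
We determine, up to a constant factor, how far a polynomial-time algorithm can exceed the ratio $1-1/e$ for maximum coverage when every set has at most $r$ elements. Our main result is a randomized algorithm with ratio $1-1/e+\Omega(\sqrt{\log r/r})$. The best previous guarantee was the $1-1/e+\Theta(1/r)$ of the greedy algorithm, and improving it was an open question of Badanidiyuru, Kleinberg and Lee. The algorithm allows element weights, and its running time is a fixed polynomial for all $r$. It also shows that the standard linear program has worst-case integrality ratio $1-1/e+\Theta((\log n/n)^{1/3})$ over all instances with $n$ elements.

We prove a matching hardness bound of $1-1/e+O(\sqrt{\log r/r})$, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. It holds even for axis-parallel rectangles in the plane and for halfspaces in $\R^4$. Thus $1-1/e$ is the exact threshold for these two geometric problems, which were previously known only to be APX-hard.
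\end{abstract}

\section{Introduction}

In \mcp{} we are given a family $\cR$ of subsets of a finite set $U$ and a budget $k$, and we must choose $k$ sets whose union has the largest possible weight. The greedy algorithm has approximation ratio $1-1/e$~\cite{CFN,NWF}, and Feige~\cite{Feige} proved that no larger constant is achievable in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

Badanidiyuru, Kleinberg and Lee~\cite{BKL} asked which natural restrictions on the input make a better ratio possible. For two restrictions, their work left the power of polynomial-time algorithms undetermined.
\begin{enumerate}
\item \emph{The sets are small.} If every set has at most $r$ elements, they showed that the greedy algorithm has ratio $1-(1-1/r)^r=1-1/e+\Theta(1/r)$. They asked for a better algorithm, even one with running time exponential in $r$.
\item \emph{The sets are low-dimensional.} For halfspaces in $\R^4$ and rectangles in $\R^2$, they proved APX-hardness and showed that the greedy algorithm does not beat $1-1/e$. Whether some other algorithm does has remained open; see~\cite[Table 2]{BCM}.
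\end{enumerate}
We settle both questions. Small sets allow an advantage of order $\sqrt{\log r/r}$ over $1-1/e$, and no more. The two geometric restrictions allow no advantage, and for small sets they do not change even the order of this second term.

\subsection{Our contributions}

Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:alg}, is a polynomial-time rounding algorithm for the standard linear program with ratio
\[
1-\frac1e+\Omega\left(\sqrt{\frac{\log r}{r}}\right).
\]
It applies when all sets have at most $r$ elements. It also applies to arbitrary sets when $|U|\le rk$, so it gives a guarantee for every instance. The result is asymptotic: our constant is very small and the degree of the polynomial is large.

The reason to expect this advantage is simple. Spend part of the budget on random sets. If elements were covered independently, the uncovered part of a set would fluctuate by a relative amount $r^{-1/2}$, and the best of $r^{\Omega(1)}$ candidates would be $\Omega(\sqrt{\log r})$ standard deviations above the mean. However, elements are not covered independently. Moreover, the sets that look best tend to overlap one another, and the resulting loss can cancel the gain.

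We deal with this in three steps. First, a linear reweighting of the fractional solution gains more than we need unless typical intersections of several sets are very light. Second, when they are light, random sampling produces a matrix with nearly orthogonal rows that correlates with the matrix of uncovered pairwise intersections. Third, we use this matrix to change the selection probabilities by polynomial factors, while keeping the choices pairwise uncorrelated up to a negligible truncation error.

Section~\ref{sec:lb} gives matching lower bounds. Theorem~\ref{thm:hard} shows that the ratio $1-1/e+C\sqrt{\log r/r}$ is hard to achieve, for an absolute constant $C$. The hard instances belong simultaneously to the three classes shown APX-hard in~\cite{BKL}: rectangles in the plane, halfspaces in $\R^4$, and set systems of VC-dimension at most two. Theorem~\ref{thm:gap} determines the integrality ratio of the linear program in terms of $|U|$ and $k$, up to a constant factor in its second term.

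\subsection{Related work}

For $r=3$, Caragiannis and Monaco~\cite{CM} obtained the ratio $5/6$. For large $r$ we know of no earlier advantage of order greater than $1/r$. Ageev and Sviridenko~\cite{AS} treated the different restriction in which each element lies in few sets. Bhore, Chan and Manurangsi~\cite{BCM} beat $1-1/e$ for set systems of linear $2$-shallow cell complexity; for sets of size $r$ their advantage is $\Omega(1/r^2)$. Like them, we first remove heavy sets greedily, then find an unusually good partial solution, and finally complete it greedily.

Barak et al.~\cite{Barak} beat the random assignment by $\Omega(1/\sqrt D)$ on constraint satisfaction problems of degree $D$, for parity constraints of odd arity and for triangle-free instances. We share their idea of fixing some variables at random and exploiting the fluctuations, but neither of their structural assumptions is available here. Our use of a fourth-moment bound to truncate singular values follows a familiar proof of the noncommutative Khintchine inequality~\cite{HM}.

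Chaplick et al.~\cite{CDRS} gave a PTAS for halfspaces in $\R^3$, so dimension four in Theorem~\ref{thm:hard} is best possible. Hardness of the ratio $1-1/e+\eps$ was known for abstract set systems of bounded VC-dimension~\cite{CKL}, and for boxes in a dimension that grows with $1/\eps$~\cite{BCM}. Elbassioni, Gajjala and Ray~\cite{EGR} ruled out constant factors for hitting boxes in $\R^3$ and halfspaces in $\R^6$. Our reduction combines Feige's construction~\cite{Feige}, a family of rectangles like that of Pach and Tardos~\cite{PT}, the minimax proof of the dense model theorem~\cite{Gowers,RTTV}, and Trevisan's degree reduction by sampling~\cite{Trevisan}.

\section{Preliminaries}

Each element $u\in U$ has a weight $w_u\ge0$, and $w(A)=\sum_{u\in A}w_u$. For a multiset $\cC$ of sets, $\cov(\cC)$ is the weight of its union. A solution consists of at most $k$ sets. For any vector $x$ indexed by sets, write $x(u)=\sum_{S\ni u}x_S$. The standard linear program has value
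\[
\Lambda=\max\Big\{\sum_u w_u\min(1,x(u)) : x\ge0,\ \sum_S x_S\le k\Big\},
\]
which is at least the optimum. For an optimal $x$ we have $\Lambda\le\cov(\cC)+\sum_S x_S\,w(S\setminus\bigcup\cC)$. Hence each greedy step multiplies $\Lambda-\cov(\cC)$ by at most $1-1/k$.

Put $\eps_r=\sqrt{\ln r/r}$. The notation $\tilde O$ hides powers of $\ln r$. We describe algorithms with real arithmetic; polynomially many bits of precision suffice.

A \emph{Poisson sample with means $\nu$} is a multiset $\mathcal P$ in which the multiplicities $N_S$ are independent Poisson variables with means $\nu_S$. We use the identity $\E\,y^{N_S}=e^{\nu_S(y-1)}$ and Mecke's formula,
\[
\E\sum_{S\in\mathcal P}\phi(S,\mathcal P-S)=\sum_S\nu_S\,\E\,\phi(S,\mathcal P).
\]
We also use Bonami's inequality~\cite{Bonami}: a polynomial $P$ of degree $j$ in independent uniform signs satisfies $\|P\|_p\le p^{j/2}\|P\|_2$ for $p\ge2$.

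\section{An algorithm with optimal advantage}\label{sec:alg}

\begin{theorem}\label{thm:main}
There are a constant $c>0$ and a randomized polynomial-time algorithm with the following guarantee. Let $r\ge2$, and suppose that every set has at most $r$ elements or that $|U|\le rk$. Then, with high probability, the algorithm returns a solution of weight at least $(1-1/e+c\,\eps_r)\Lambda$.
\end{theorem}

Increasing $r$ preserves the hypothesis. After adjusting $c$, we may therefore assume that $r$ is at least a large constant $r_0$. Since $\eps_r$ decreases for $r\ge3$, we may also assume $r\le\max(r_0,|U|)$. We scale the weights so that $\Lambda=k/2$.

\subsection{Reduction to a special case}

For $0\le t\le1/4$, define the \emph{surplus} of a multiset $\cC$ by
\[
X_t(\cC)=\frac{\cov(\cC)}{\Lambda}-(1-e^{-t})-e^{-t}\Big(\frac{|\cC|}{k}-t\Big).
\]

\begin{lemma}\label{lem:complete}
Given $\cC$ with surplus $X>0$, one can find a solution of weight at least $(1-1/e+\min(X/e,1/8))\Lambda$ in polynomial time.
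\end{lemma}
\begin{proof}
Let $y=|\cC|/k$. Suppose $y\le1$. Then
\[
1-\cov(\cC)/\Lambda=e^{-t}(1-(y-t))-X\le e^{-y}-X.
\]
The remaining $(1-y)k$ greedy steps reduce this to at most $e^{y-1}(e^{-y}-X)\le(1-X)/e$.

Suppose $y>1$. Since $1-e^{-t}-te^{-t}\ge0$, we have $\cov(\cC)\ge e^{-t}y\Lambda$. Assign each covered element to one member of $\cC$ containing it, and keep the $k$ members with the most assigned weight. They cover weight at least $e^{-1/4}\Lambda>(1-1/e+1/8)\Lambda$.
\end{proof}

The surplus never exceeds $|\cR|+1$. It is therefore enough to sample a multiset with \emph{expected} surplus $\Omega(\eps_r)$: among polynomially many samples, with high probability one has surplus at least half the expectation.

Let $x$ be an optimal fractional solution. Replace each $S$ by the subsets $\{u\in S:\theta x(u)\le1\}$, dividing $x_S$ among them according to a uniform $\theta\in[0,1]$. This creates at most $|S|+1$ subsets, and choosing one of them will mean choosing $S$. Now $x(u)\le1$ for all $u$, and $\sum_u w_ux(u)=\Lambda$. Either hypothesis of the theorem gives
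\begin{equation}\label{eq:count}
\sum_u x(u)\le rk.
\end{equation}

While some set covers new weight greater than $1$, add it to a family $\cC_0$. Put $W_0=\cov(\cC_0)$, so that $|\cC_0|\le W_0$. If $W_0\ge\Lambda/2$, then $X_0(\cC_0)\ge1/4$ and we are done. Otherwise delete the covered elements. All sets now have weight at most $1$, and $\sum_uw_ux(u)\ge\Lambda-W_0\ge k/4$.

Suppose that a random multiset $\cC$ satisfies, on the remaining elements,
\begin{equation}\label{eq:goal}
\E|\cC|\le tk,\qquad \E\cov(\cC)\ge(1-e^{-t})\sum_uw_ux(u)+gk.
\end{equation}
Then $\cC_0\cup\cC$ has expected surplus at least $2g+e^{-t}(W_0/\Lambda-|\cC_0|/k)\ge2g$ in the original instance. So our goal is~\eqref{eq:goal} with $g=\Omega(\eps_r)$.

By concavity, $1-e^{-ty}\ge(1-e^{-t})y$ for $y\in[0,1]$. For $t=1/4$ and $y\le1/2$, the difference is at least $y/100$. If the elements with $x(u)<1/2$ contribute at least $k/8$ to $\sum_uw_ux(u)$, a Poisson sample with means $x/4$ thus satisfies~\eqref{eq:goal} with $g=1/800$. Otherwise the elements with $x(u)\ge1/2$ weigh at least $k/8$. By~\eqref{eq:count} there are at most $2rk$ of them, so those with $w_u<1/(32r)$ weigh at most $k/16$ in total.

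Put $\mu=x/200$ and $U^*=\{u:\mu(u)\ge1/400,\ w_u\ge1/(32r)\}$. We have reached the following special case:
\begin{equation}\label{eq:normal}
\sum_S\mu_S\le k,\qquad \mu(u)\le\frac1{200},\qquad w(S)\le1,\qquad w(U^*)\ge\frac k{16}.
\end{equation}
From now on $\cR$ denotes the family of modified sets with $\mu_S>0$.

\begin{definition}
A \emph{$j$-round scheme with gain $g$} is a random multiset $\cC$, samplable in polynomial time, such that $\E|\cC|\le j\sum_S\mu_S$ and
\[
\sum_uw_u\Pr[\cC\text{ misses }u]\le\sum_uw_ue^{-j\mu(u)}-gk.
\]
\end{definition}

Such a scheme satisfies~\eqref{eq:goal} with $t=j/200$. Theorem~\ref{thm:main} therefore follows from the next statement, whose proof occupies the rest of the section.

\begin{proposition}\label{prop:core}
Under~\eqref{eq:normal}, there is a scheme with at most $50$ rounds and gain $\Omega(\eps_r)$.
\end{proposition}

We fix the parameters
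\[
\gamma=2^{-11},\qquad \delta=r^{-1/2+2\gamma},\qquad \tau=r^{-1/4+2\gamma},\qquad \alpha=r^{-5\gamma},\qquad L=\tfrac14\gamma^2\ln r.
\]
Write $\int_S\phi(S)$ for $\sum_S\mu_S\phi(S)$. For tuples $I=(T_1,\dots,T_j)\in\cR^j$, put $\mu_I=\prod_l\mu_{T_l}$ and define $\int_I$ in the same way. When a tuple is used as a set, it stands for the intersection of its entries. Let $\rho(u,v)=\int_S\one[u,v\in S]$. We will often use the bounds $\int_Tw(A\cap T)\le w(A)$ and $\sum_uw_u\mu(u)=\int_Sw(S)\le k$.

\subsection{Simple case: heavy intersections}

A \emph{signed round} consists of two independent Poisson samples with means $\mu$. Call their multiplicity vectors $N$ and $N'$, and put $\xi=N'-N$. Then
\begin{equation}\label{eq:corr}
\E\big[\xi_T\,\one[N(u)=0]\big]=\mu_T\,\one[u\in T]\,e^{-\mu(u)}.
\end{equation}
For $j$ independent signed rounds and $I=(T_1,\dots,T_j)$, put $\xi_I=\prod_l\xi^{(l)}_{T_l}$. These variables are orthogonal, and $\E\xi_I^2=2^j\mu_I$.

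\begin{lemma}\label{lem:moments}
If $c_I^2\le w(A\cap I)$ for all $I\in\cR^j$, then $\|\sum_Ic_I\xi_I\|_p=O_{p,j}(\sqrt{w(A)})$ for every $p\ge2$.
\end{lemma}
\begin{proof}
A signed round is a Poisson sample with means $2\mu$ whose members carry independent uniform signs. Condition on the unsigned samples. The conditional second moment of the sum is at most
\[
V=\sum_{u\in A}w_u\prod_l\big(N^{(l)}(u)+N'^{(l)}(u)\big).
\]
Bonami's inequality bounds the conditional $p$-norm by $p^{j/2}\sqrt V$. The factors in each product are independent Poisson variables with means at most $1$, so the triangle inequality gives $\|V\|_{p/2}=O_{p,j}(w(A))$.
\end{proof}

For $1\le j\le11$ and $0<s\le1$, define
\[
A_j(s)=\frac1k\int_{I\in\cR^j:\,w(I)\le s}\int_Sw(S\cap I)^2,
\qquad
\omega=A_1(1)=\frac1k\sum_{u,v}w_uw_v\rho(u,v)^2.
\]

\begin{lemma}\label{lem:linear}
There is a $(j+1)$-round scheme with gain $\Omega\big(r^{-\gamma}A_j(s)/\sqrt s\big)-O(r^{-2\gamma}\omega+1/r)$.
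\end{lemma}
\begin{proof}
Draw $j$ signed rounds and choose the sets in $N^{(1)},\dots,N^{(j)}$. Let $p_u$ indicate that these sets miss $u$. Define
\[
Z_S=\frac{r^{-\gamma}}{\sqrt s}\sum_{I:\,w(I)\le s}w(S\cap I)\,\xi_I,
\]
and let $\tilde Z_S$ be $Z_S$ clipped to $[-1,1]$. Finish with a Poisson sample with means $\mu_S(1+\tilde Z_S)$. By symmetry $\E\tilde Z_S=0$, so the expected number of sets is as required.

Lemma~\ref{lem:moments} gives $\|Z_S\|_p=O_p(r^{-\gamma})$. Taking $p=2/\gamma$ yields $\|Z_S-\tilde Z_S\|_2=O(1/r)$. Put $D_u=\int_{S\ni u}Z_S$. Since $e^{-y}\le1-y+y^2$ on $[-1,1]$, the probability of missing $u$ is at most
\[
e^{-(j+1)\mu(u)}-e^{-\mu(u)}\E[p_uD_u]+2\,\E D_u^2+O(\mu(u)/r).
\]
By~\eqref{eq:corr},
\[
\sum_uw_ue^{-\mu(u)}\E[p_uD_u]
=\frac{r^{-\gamma}}{\sqrt s}\int_{I:\,w(I)\le s}\int_Sw(S\cap I)\sum_{u\in S\cap I}w_ue^{-(j+1)\mu(u)}
\ge\frac{r^{-\gamma}A_j(s)k}{2\sqrt s}.
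\]
By orthogonality and Cauchy--Schwarz,
\[
\E D_u^2=\frac{2^jr^{-2\gamma}}{s}\int_{I:\,w(I)\le s}\Big(\sum_{v\in I}w_v\rho(u,v)\Big)^2\le2^jr^{-2\gamma}\sum_vw_v\rho(u,v)^2.
\]
Summing with weights $w_u$ completes the proof.
\end{proof}

If $\omega>\delta$, the lemma with $j=s=1$ gives gain $\Omega(r^{-1/2+\gamma})$, which is more than we need. If $\omega\le\delta$ but $A_j(s)>\delta\sqrt s$ for some $j$ and $s$, it gives the same gain. These conditions can be tested in polynomial time. We may therefore assume that
\begin{equation}\label{eq:flat}
A_j(s)\le\delta\sqrt s\qquad(1\le j\le11,\ 0<s\le1).
\end{equation}

This makes most intersections light. Define $q_j(s)=\frac1k\int_{I\in\cR^j:\,w(I)>s}w(I)$. Then $q_1(1)=0$. Separating the $(j+1)$-tuples according to the weight of the intersection of their first $j$ entries gives
\[
q_{j+1}(s')\le q_j(s)+A_j(s)/s'.
\]
Let $s_1=1$ and $s_{j+1}=r^{-1/2+3\gamma}\sqrt{s_j}$, so that $s_j=r^{-(1-6\gamma)(1-2^{1-j})}$. From~\eqref{eq:flat} we obtain
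\begin{equation}\label{eq:light}
q_2(s)\le\delta/s,\qquad q_j(s_j)\le jr^{-\gamma}\quad(j\le12),\qquad s_{12}\le r^{-1+7\gamma}.
\end{equation}

\subsection{General case}

We begin with the rounding step. It takes a list of candidate sets, each to be chosen with probability about $\alpha$, together with numbers $a_i(T)$. It makes the $i$th candidate less likely, by a factor $1-a_i(T)$, whenever $T$ is chosen in a preceding round. Gaussian noise cancels the correlations that this would create between candidates.

\begin{lemma}\label{lem:round}
Let $S_1,\dots,S_m\in\cR$. Let $a_1,\dots,a_m:\cR\to\R$ satisfy $|a_i(T)|\le r^{-99\gamma}$, and suppose that the matrix $B_{ii'}=2\int_Ta_i(T)a_{i'}(T)$ satisfies $B\preceq L\cdot\Id$. Put
\[
n_u=|\{i:u\in S_i\}|,\qquad h_i=\int_Ta_i(T)^2\,\one[a_i(T)^2>L\tau^2].
\]
One can sample a multiset $\cC$ with $\E|\cC|\le\sum_S\mu_S+\alpha m$ and
\[
\Pr[\cC\text{ misses }u]\le e^{-\mu(u)}(1-\alpha)^{n_u}\Big(1-\frac{\alpha}{1-\alpha}\sum_{i:\,u\in S_i}\int_{T\ni u}a_i(T)\Big)+\err_u,
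\]
where $\err_u\ge0$ and
\[
\sum_uw_u\err_u\le\tilde O(\alpha^2)\sum_i\Big(\tau^2+\int_Tw(S_i\cap T)^2+r^{-99\gamma}h_i\Big)+2\,w(\{u:n_u>1/\alpha\}).
\]
\end{lemma}
\begin{proof}
Draw a signed round $(N,N')$ and an independent centered Gaussian vector $G$ with covariance $L\cdot\Id-B$. Put
\[
z_i=e^{G_i-\E G_i^2/2}\prod_T(1-a_i(T))^{N_T}(1+a_i(T))^{N'_T}.
\]
Choose the sets in $N$, and then choose each $S_i$ independently with probability $\min(1,\alpha z_i)$. Since $\E z_i=1$, the size bound holds.

Let $\es_l$ be the elementary symmetric polynomial of degree $l$. For a sequence $J$ of indices, let $a_J=(a_i)_{i\in J}$, and let $\pi(J)$ count the unordered pairs of positions holding the same index. The Gaussian and Poisson generating functions give
\begin{align}
\ln\E\prod_{i\in J}z_i
&=L\pi(J)-2\int_T\es_2(a_J)+\int_T\Big(\prod_{i\in J}(1-a_i)+\prod_{i\in J}(1+a_i)-2\Big)\nonumber\\
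&=L\pi(J)+2\int_T\big(\es_4(a_J)+\es_6(a_J)+\cdots\big).\label{eq:mom}
\end{align}
We have $|\es_l(y)|\le\|y\|_1^l/l!$ and $\int_Ta_i^2\le L/2$. So for $|J|\le2/\alpha$ the last integral is $O(|J|^4r^{-198\gamma}L)=o(1)$.

Fix $u$ and write $n=n_u$. If $n>1/\alpha$, then $\err_u=2$ suffices, because $\alpha n(1-\alpha)^{n-1}\le1$. Assume $n\le1/\alpha$. Until the last step of the proof, $i$ ranges over the $n$ indices with $u\in S_i$.

\emph{Removing the truncation.} By~\eqref{eq:mom} with $p=2/\gamma$ equal indices,
\[
\Pr[\alpha z_i>1]\le2\alpha^pe^{Lp^2/2}\le r^{-9}.
\]
Also $\E\prod_i(1+\alpha z_i)^2\le2(1+2\alpha+\alpha^2e^L)^n=O(1)$. By Cauchy--Schwarz, the probability of missing $u$ is within $O(nr^{-4})$ of
\[
\E\Big[\one[N(u)=0]\prod_i(1-\alpha z_i)\Big]=e^{-\mu(u)}\sum_J(-\alpha)^{|J|}e^{\Phi_J}.
\]
Here $J$ ranges over subsets of the $n$ indices. Conditioning on $N(u)=0$ sets $N_T=0$ for $T\ni u$, so
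\[
\Phi_J=\int_{T\ni u}\Big(1-\prod_{i\in J}(1-a_i)\Big)+2\int_T\big(\es_4(a_J)+\es_6(a_J)+\cdots\big).
\]

\emph{Expanding the exponential.} Put $\zeta=r^{-94\gamma}$ and
\[
b_i=\int_{T\ni u}a_i,\qquad Q(T)=\sum_i|a_i(T)|,\qquad V=\int_{T\ni u}Q^2+\int_TQ^4.
\]
Then $Q\le\zeta$, $V\le\zeta^2(1+n^2L)\le\zeta$, and $|\sum_{i\in J}b_i|\le\min(\zeta,\sqrt V)$. Since $\Phi_J=\sum_{i\in J}b_i+O(V)$, Taylor expansion gives
\[
e^{\Phi_J}=1+\sum_{i\in J}\big(b_i+\tfrac12b_i^2\big)+\es_2(b_J)-\int_{T\ni u}\es_2(a_J)+2\int_T\es_4(a_J)+O(\zeta V).
\]
Let $\beta=\alpha/(1-\alpha)$. For every $J_0$ we have $\sum_{J\supseteq J_0}(-\alpha)^{|J|}=(1-\alpha)^n(-\beta)^{|J_0|}$. Also $\sum_J\alpha^{|J|}\le e$. Hence, up to $O(\zeta V)$, the sum $\sum_J(-\alpha)^{|J|}e^{\Phi_J}$ equals
\[
(1-\alpha)^n\Big[1-\beta\sum_ib_i-\frac\beta2\sum_ib_i^2+\beta^2\Big(\es_2(b)-\int_{T\ni u}\es_2(a)\Big)+2\beta^4\int_T\es_4(a)\Big].
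\]
The first two terms in the bracket are those in the statement. The third is nonpositive.

\emph{Bounding the errors.} Cauchy--Schwarz gives $(\sum_ib_i)^2\le\int_{T\ni u}(\sum_ia_i)^2$, and so
\[
\es_2(b)-\int_{T\ni u}\es_2(a)\le\frac12\sum_i\int_{T\ni u}a_i^2.
\]
For the quartic term, put $P=(\sum_ia_i)^2+\sum_ia_i^2$. Newton's identities give $|\es_4(a)|=O(P^2)$. The hypothesis on $B$ gives $\int_TP\le Ln$. Pointwise we have both
\[
P\le2\zeta^2\qquad\text{and}\qquad P\le2n^2L\tau^2+2n\sum_ia_i^2\,\one[a_i^2>L\tau^2].
\]
Therefore $\int_TP^2\le2n^3L^2\tau^2+4n\zeta^2\sum_ih_i$. Finally,
\[
\zeta V\le\zeta n^3\sum_i\Big(\int_{T\ni u}a_i^2+\int_Ta_i^4\Big),\qquad
\zeta n^3\le\alpha^2,\qquad \int_Ta_i^4\le L^2\tau^2+r^{-198\gamma}h_i.
\]
Using $\alpha n\le1$, we may thus take
\[
\err_u=\tilde O(\alpha^2)\sum_{i:\,u\in S_i}\Big(\tau^2+\int_{T\ni u}a_i^2+r^{-99\gamma}h_i\Big).
\]
To finish, sum with weights $w_u$, and use $w(S_i)\le1$ and $w(S_i\cap T)a_i^2\le w(S_i\cap T)^2+a_i^4$.
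\end{proof}

We next construct the numbers $a_i(T)$ from $48$ independent signed rounds. Call $I\in\cR^{48}$ \emph{light} if every $12$ of its entries have an intersection of weight at most $s_{12}$. Put
\[
\kappa(S,T,I)=
\begin{cases}
\sqrt r\,\min\big(w(S\cap T\cap I),1/r\big)&\text{if $I$ is light and }w(S\cap T)\le s_2,\\
0&\text{otherwise,}
\end{cases}
\]
and define
\[
K(S,T)=\sum_I\kappa(S,T,I)\,\xi_I,\qquad \Gamma(S,S')=\int_TK(S,T)K(S',T).
\]
Since $\kappa^2\le w(S\cap T\cap I)$, Lemma~\ref{lem:moments} and orthogonality give
\begin{equation}\label{eq:K}
\|K(S,T)\|_p=O_p\big(\sqrt{w(S\cap T)}\big),\qquad \E\,\Gamma(S,S)\le2^{48}\,200^{-49}\le1.
\end{equation}
The next lemma says that the rows of $K$ are nearly orthogonal.

\begin{lemma}\label{lem:fourth}
$\displaystyle\int_S\int_{S'}\E\,\Gamma(S,S')^2+\int_S\Var\Gamma(S,S)=O(r^{-1/2+16\gamma}k)$.
\end{lemma}
\begin{proof}
We have
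\[
\E\,\Gamma(S,S')^2=\int_T\int_{T'}\sum_{I_1,\dots,I_4}\kappa(S,T,I_1)\kappa(S',T,I_2)\kappa(S,T',I_3)\kappa(S',T',I_4)\,\E[\xi_{I_1}\xi_{I_2}\xi_{I_3}\xi_{I_4}].
\]
In one round the variables $\xi_T$ are independent, with odd cumulants $0$ and even cumulants $2\mu_T$. So the expectation of a product of four of them is a sum over the partitions $12|34$, $13|24$, $14|23$ and $1234$. Each block requires its sets to coincide and contributes twice the $\mu$-value of that set.

Choosing a partition in each round splits $\E\,\Gamma(S,S')^2$ into $4^{48}$ nonnegative terms. For $S=S'$, the term that uses $12|34$ in every round equals $(\E\,\Gamma(S,S))^2$, and is absent from the variance.

Fix a term. Some partition $\pi$ occurs in at least $12$ rounds; fix $12$ such rounds. Bound each $\kappa$ by $\sqrt r$ times the weight of its intersection, keeping the lightness condition only on these $12$ entries. Expand the four weights as sums over elements $u_1,\dots,u_4$, and sum over all the sets, including $S$ and $S'$. The result is at most
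\[
O(r^2)\sum_{u_1,\dots,u_4}w_{u_1}w_{u_2}w_{u_3}w_{u_4}\;M\prod_{Y\in\pi}\lambda(\{u_a:a\in Y\}),
\qquad
\lambda(A)=\int_{J\in\cR^{12}:\,w(J)\le s_{12}}\one[A\subseteq J].
\]
Here $M$ is a product of factors $\rho_Y\le1$, where $\rho_Y$ is the $\mu$-measure of the sets containing $u_a$ for all $a\in Y$. The sets $T,T'$ contribute $\rho_{12}\rho_{34}$. The sets $S,S'$ contribute $\rho_{13}\rho_{24}$, which is replaced by $\rho_{1234}$ in the variance. Each of the other $36$ rounds contributes one factor per block.

If $\pi=1234$, the sum is at most $\int_{J:\,w(J)\le s_{12}}w(J)^4\le s_{12}^3k$. By~\eqref{eq:light} the term is $O(r^{-1+21\gamma}k)$.

Suppose that $\pi$ has two blocks. Then $M\le\rho_Y\rho_{Y'}$ for two pairs $Y,Y'$, possibly equal, each of which meets both blocks:
\begin{itemize}
\item If $\pi\ne12|34$, use $\rho_{12}\rho_{34}$.
\item If $\pi=12|34$ and we are bounding the first integral, use $\rho_{13}\rho_{24}$.
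\item If $\pi=12|34$ and we are bounding the variance, use $\rho_{1234}\le\rho_{13}$. Some round has a different partition, and it supplies a further factor of at most $\rho_{13}$ or $\rho_{14}$.
\end{itemize}
Thus $M\le\rho_Y^2+\rho_{Y'}^2$. For each of these two summands, sum over the two elements that it does not involve, using $\sum_vw_v\lambda(\{u,v\})\le s_{12}$. The term is $O(r^2s_{12}^2\,\omega k)=O(r^{-1/2+16\gamma}k)$.
\end{proof}

Let $S_1,\dots,S_m$ be a Poisson sample with means $\mu/\alpha$, independent of the signed rounds. We now view $K$ as the matrix with entries $K_i(T)=K(S_i,T)$. For matrices of this shape, put $\langle A,A'\rangle=\sum_i\int_TA_i(T)A'_i(T)$ and $\|A\|_F^2=\langle A,A\rangle$. Singular values and operator norms refer to the matrix $(A_i(T)\sqrt{\mu_T})$.

\begin{lemma}\label{lem:clean}
One can compute a decomposition $K=\hat K+D+D'$ such that:
\begin{enumerate}
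\item[(a)] $a=\sqrt{L/8}\,\hat K$ satisfies the hypotheses of Lemma~\ref{lem:round}, and $\E\sum_ih_i=\tilde O(r^{-1/2+26\gamma}k)$;
\item[(b)] $D_i(T)=0$ whenever $w(S_i\cap T)>s_2$, and $\E\|D\|_F^2=O(r^{-1/2+236\gamma}k)$;
\item[(c)] $|D'_i(T)|\le r^{-100\gamma}$ for all $i$ and $T$, and $\E\|D'\|_F^2=O(r^{-1/2+26\gamma}k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a matrix $A$, let $\Delta(A)=\sum_\sigma(\sigma-1)_+^2$, where $\sigma$ ranges over its singular values. This is the squared $\|\cdot\|_F$-distance from $A$ to the matrices of operator norm at most $1$.

Let $R$ be the Gram matrix $(\Gamma(S_i,S_{i'}))$ with the number $\E\,\Gamma(S_i,S_i)$ subtracted from each diagonal entry; this expectation is over the signed rounds only. By~\eqref{eq:K}, a unit eigenvector $y$ of the Gram matrix with eigenvalue $\sigma^2$ satisfies $y^{\mathsf T}Ry\ge\sigma^2-1$. Hence $\Delta(K)\le\sum_{i,i'}R_{ii'}^2$. Mecke's formula and Lemma~\ref{lem:fourth} give
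\[
\E\,\Delta(K)=O(\alpha^{-2}r^{-1/2+16\gamma}k)=O(r^{-1/2+26\gamma}k).
\]

Put $Y_T=\sum_iK_i(T)^2$. Obtain $K'$ from $K$ by zeroing each column $T$ with $Y_T>\alpha^{-2}$ or $\max_i|K_i(T)|>\tau$. By~\eqref{eq:K} and the triangle inequality,
\[
\|Y_T\|_p=O_p\Big(\sum_{u\in T}w_u\|n_u\|_p\Big)=O_p(1/\alpha).
\]
Since $K(S,T)=0$ when $w(S\cap T)>s_2$, and $s_2/\tau^2=r^{-\gamma}$, we also have
\[
\Pr\big[\max_i|K_i(T)|>\tau\big]\le O_p\big(\alpha^{-1}\tau^{-p}s_2^{p/2-1}\big)\int_Sw(S\cap T)=O_p(r^{1-\gamma p/2}).
\]
With $p$ a large constant, each column is zeroed with probability $O(r^{-4})$. Cauchy--Schwarz gives $\E\|K-K'\|_F^2=O(k/r)$. Writing $\Delta=\Delta(K')$, we conclude that $\E\Delta=O(r^{-1/2+26\gamma}k)$.

Let $\Pi$ be the orthogonal projection of $\R^m$ onto the span of the left singular vectors of $K'$ with $\sigma>2$, and let $H=\Pi K'$. Then $\Pi$ has rank at most $\Delta$, $\|H\|_F^2\le4\Delta$, and $K'-H$ has operator norm at most $2$. Call row $i$ \emph{dropped} if $\Pi_{ii}>r^{-210\gamma}$. At most $r^{210\gamma}\Delta$ rows are dropped. In every other row, Cauchy--Schwarz gives
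\[
|H_i(T)|\le\sqrt{\Pi_{ii}}\,/\alpha\le r^{-100\gamma}.
\]

Let $\hat K$ and $D'$ be $K'-H$ and $H$, respectively, with the dropped rows zeroed. This gives (c). The matrix $D$ is $K-K'$ plus the dropped rows of $K'$. Each row of $K'-H$ has norm at most $2$, so the dropped rows of $K'$ have total squared norm at most $8r^{210\gamma}\Delta+8\Delta$. This gives (b).

For (a), $\hat K$ has operator norm at most $2$, and its entries are at most $\tau+r^{-100\gamma}$ in absolute value. These bounds imply the two hypotheses. If $a_i(T)^2>L\tau^2$, then $|\hat K_i(T)|>2\tau$, and so $|\hat K_i(T)|\le2|H_i(T)|$. Thus $\sum_ih_i\le2L\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
We may assume~\eqref{eq:flat}. The scheme is as follows.
\begin{enumerate}
\item Draw the $48$ signed rounds and the candidates $S_1,\dots,S_m$. Compute $a$ by Lemma~\ref{lem:clean}.
\item Draw independent uniform signs $\epsilon_1,\dots,\epsilon_{48}$. In round $l$, choose the sets of $N^{(l)}$ if $\epsilon_l=1$, and those of $N'^{(l)}$ otherwise.
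\item Add the multiset given by Lemma~\ref{lem:round} for the matrix $\epsilon_1\cdots\epsilon_{48}\,a$.
\end{enumerate}
The expected number of sets is at most $50\sum_S\mu_S$.

Let $p_u$ indicate that step 2 misses $u$. It is independent of the candidates and has mean $e^{-48\mu(u)}$. Also $\E(1-\alpha)^{n_u}=e^{-\mu(u)}$. The average of $\epsilon_1\cdots\epsilon_{48}\,p_u$ over the signs is
\[
\psi_u=\prod_{l=1}^{48}\tfrac12\big(\one[N^{(l)}(u)=0]-\one[N'^{(l)}(u)=0]\big).
\]
Define the matrix
\[
\Theta_i(T)=\sum_{u\in S_i\cap T}w_ue^{-\mu(u)}(1-\alpha)^{n_u-1}\psi_u.
\]
By Lemma~\ref{lem:round}, the expected missed weight is at most
\begin{equation}\label{eq:final}
\sum_uw_ue^{-50\mu(u)}-\alpha\sqrt{L/8}\;\E\langle\Theta,\hat K\rangle+\E\sum_uw_u\err_u.
\end{equation}

\emph{The rounding error.} For $l=\lfloor1/\alpha\rfloor+1$ we have $\Pr[n_u\ge l]\le(e\mu(u))^l=O(\mu(u)/r)$. By Lemmas~\ref{lem:round} and~\ref{lem:clean}(a), the last term of~\eqref{eq:final} is
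\[
\tilde O\big(\alpha\tau^2+\alpha\omega+r^{-1/2-73\gamma}+1/r\big)k=\tilde O(r^{-1/2-\gamma}k).
\]

\emph{The main term.} By~\eqref{eq:corr} and symmetry, $\E[\psi_u\xi_I]=\mu_I\one[u\in I]e^{-48\mu(u)}$. Mecke's formula then gives
\[
\alpha\,\E\langle\Theta,K\rangle=\int_S\int_T\int_I\kappa(S,T,I)\sum_{u\in S\cap T\cap I}w_ue^{-50\mu(u)}.
\]
Keep only the terms with $u\in U^*$. In these terms $\kappa\ge1/(32\sqrt r)$, unless $w(S\cap T)>s_2$ or $I$ is not light. By~\eqref{eq:normal} and~\eqref{eq:light},
\[
\alpha\,\E\langle\Theta,K\rangle\ge\frac{e^{-1/4}k}{32\sqrt r}\left(\frac{400^{-50}}{16}-q_2(s_2)-\binom{48}{12}q_{12}(s_{12})\right)=\Omega(k/\sqrt r).
\]

\emph{Replacing $K$ by $\hat K$.} Write $\Theta=\Theta^{\le s}+\Theta^{>s}$, splitting the entries according to whether $w(S_i\cap T)\le s$. We have
\[
0\le\E[\psi_u\psi_v]=\Big(\tfrac12e^{-\mu(u)-\mu(v)}\big(e^{\rho(u,v)}-1\big)\Big)^{48}\le\rho(u,v).
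\]
So, given the candidates, $\E\,\Theta_i(T)^2\le\int_{T'}w(S_i\cap T\cap T')^2$. Also $|\Theta_i(T)|\le w(S_i\cap T)$. By~\eqref{eq:flat} and~\eqref{eq:light},
\[
\alpha\,\E\|\Theta^{\le s}\|_F^2\le kA_2(s)\le k\delta\sqrt s,
\qquad
\alpha\,\E\sum_i\int_T|\Theta_i^{>s}(T)|\le kq_2(s)\le k\delta/s.
\]
With $s=s_2$, Cauchy--Schwarz and Lemma~\ref{lem:clean}(b) give
\[
\alpha\,\E|\langle\Theta,D\rangle|=O(k)\big(\delta\sqrt{s_2}\,r^{-1/2+236\gamma}\big)^{1/2}=O(r^{-5/8+120\gamma}k).
\]
With $s=r^{-60\gamma}$, Lemma~\ref{lem:clean}(c) gives
\[
\alpha\,\E|\langle\Theta,D'\rangle|\le O(k)\big(\delta\sqrt s\,r^{-1/2+26\gamma}\big)^{1/2}+r^{-100\gamma}k\delta/s=O(r^{-1/2-\gamma}k).
\]
Both bounds are $o(k/\sqrt r)$, so $\alpha\,\E\langle\Theta,\hat K\rangle=\Omega(k/\sqrt r)$. By~\eqref{eq:final}, the gain is $\Omega(\sqrt{L/r})=\Omega(\eps_r)$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

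We use two lemmas, both proved in Appendix~\ref{app}. The first is a quantitative form of Feige's reduction. In it, the constants hidden by $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:base}
For every sufficiently large integer $r$ there is an $F\ge2$ for which the following problem is NP-hard. The input is an unweighted instance with $m\le r^{O(1)}k$ sets, each containing at most a $1/k$ fraction of the elements. The sets are colored with $F$ colors, and sets of the same color are disjoint. One must distinguish two cases.
\begin{itemize}
\item \emph{Yes:} some $k$ sets cover all the elements.
\item \emph{No:} every random family of expected size at most $(1+1/r)k$ misses an expected fraction at least $1/e-O(1/r)$ of the elements.
\end{itemize}
\end{lemma}

The second is a dense model statement for random arrays. In it, $\E$ denotes the average over the entries of an array.

\begin{lemma}\label{lem:dense}
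Let $q\ge2$, $0<\eta<1$ and $M=\lceil(10q/\eta)^4\rceil$. Let $g$ be an $M\times M$ array whose entries are independently $q$ with probability $1/q$, and $0$ otherwise. With probability $1-e^{-\Omega(\sqrt M)}$, both of the following hold.
\begin{enumerate}
\item[(a)] Every row and every column of $g$ has average in $[1-\eta,1+\eta]$.
\item[(b)] For every array $h$ with $0\le h\le g$, there is an array $\tilde h$ with $0\le\tilde h\le1$ such that
\[
\big|\E_{x,y}\,(h-\tilde h)(x,y)\,\phi(x)\phi'(y)\big|\le\eta
\]
for all functions $\phi,\phi'$ with values in $[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:hard}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$. There is a constant $C$ such that, for every sufficiently large $r$, no randomized polynomial-time algorithm has ratio $1-1/e+C\eps_r$ for unweighted \mcp{} with sets of size at most $r$ and $|U|\le rk$. This remains true in each of the following special cases:
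\begin{enumerate}
\item[(a)] axis-parallel rectangles in $\R^2$;
\item[(b)] halfspaces in $\R^4$;
\item[(c)] set systems of VC-dimension at most $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $r$ and take an instance $(U,\cR,k)$ from Lemma~\ref{lem:base}. Throughout this proof, $o(1)$ refers to $m\to\infty$. For an element $u$, let $\ell_i(u)$ be the set of color $i$ that contains $u$, or $0$ if there is none. Put $q=m+1$ and $\eta=q^{-F-2}$, and take $M$ from Lemma~\ref{lem:dense}. Since $F$ is fixed, everything constructed below has polynomial size.

\emph{The rectangles.} Consider the $M^F\times M^F$ grid of points
\[
z=\Big(\sum_{i=1}^Fx_iM^{F-i},\ \sum_{i=1}^Fy_iM^{i-1}\Big),\qquad x_i,y_i\in\{0,\dots,M-1\}.
\]
An \emph{$i$-tile} is obtained by fixing $x_1,\dots,x_i$ and $y_i,\dots,y_F$. These are leading digits, so a tile is an axis-parallel rectangle. For each $i$, the $M^{F+1}$ $i$-tiles partition the grid. Fixing only $x_1,\dots,x_{i-1}$ and $y_{i+1},\dots,y_F$ gives an $M\times M$ array of $i$-tiles, indexed by $(x_i,y_i)$.

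Give each tile an independent uniform label from $\cR\cup\{0\}$. Let $g_{i,\ell}(z)=q$ if the $i$-tile containing $z$ has label $\ell$, and let $g_{i,\ell}(z)=0$ otherwise. With probability $1-o(1)$, the conclusions of Lemma~\ref{lem:dense} hold for every $g_{i,\ell}$ on every array of $i$-tiles. Assume that they do.

An $i$-tile is \emph{available} if its label is a set of color $i$. The available tiles are the rectangles of the new instance, and its budget is
\[
k'=\lceil(1+\eta)kM^{F+1}/q\rceil.
\]
At most $k'/k$ available tiles carry any one label, so there are at most $r^{O(1)}k'$ available tiles. Give the point $z$ the mass
\[
\nu(z)=M^{-2F}\,\E_{u\in U}\prod_{i=1}^Fg_{i,\ell_i(u)}(z).
\]
Inside an $i$-tile, average over $x_F,x_{F-1},\dots,x_{i+1}$ and then over $y_1,\dots,y_{i-1}$, in this order. At each step the digit being averaged occurs in just one remaining factor, so Lemma~\ref{lem:dense}(a) applies. Hence $\prod_{j\ne i}g_{j,\ell_j(u)}$ has average $1+o(1)$ on the tile. It follows that the total mass is $1+o(1)$. It also follows that an available tile with label $S$ has mass at most
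\[
(1+o(1))\,qM^{-F-1}|S|/|U|\le(1+o(1))/k'.
\]

\emph{Yes case.} Choose all available tiles whose labels belong to the cover. There are at most $k'$ of them. If $\nu(z)>0$, the tiles containing $z$ have labels $\ell_1(u),\dots,\ell_F(u)$ for some $u$, so one of them is chosen.

\emph{No case.} Choose any $k'$ or fewer available tiles. Let $h_{i,\ell}$ be $g_{i,\ell}$ zeroed on the chosen $i$-tiles. The missed mass is exactly
\[
\E_u\E_z\prod_ih_{i,\ell_i(u)}(z),
\]
where $z$ is uniform on the grid. Obtain $\tilde h_{i,\ell}$ by applying Lemma~\ref{lem:dense}(b) on each array. For $\ell=0$ the result has average at least $1-2\eta$ on each array, so we may use $\tilde h_{i,0}=1$ instead, with error $3\eta$.

Replace the factors $h$ by $\tilde h$ one at a time. When all digits except $x_i$ and $y_i$ are fixed, the factors with $j<i$ depend only on $y_i$, and those with $j>i$ depend only on $x_i$. Every factor lies in $[0,q]$. The total error is therefore at most $3Fq^F\eta=o(1)$.

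The new expression has a meaning in the original instance. Pick $z$ uniformly, and include each set $S$ independently with probability $1-\tilde h_{i,S}(z)$, where $i$ is its color. Then $\E_u\E_z\prod_i\tilde h_{i,\ell_i(u)}(z)$ is the expected fraction of elements that this family misses. Its expected size is at most
\[
\sum_S\big(\E_z(g_{i,S}-h_{i,S})+2\eta\big)\le qk'M^{-F-1}+2m\eta=(1+o(1))k.
\]
By Lemma~\ref{lem:base}, the missed mass is at least $1/e-O(1/r)$.

\emph{Making the sets small.} Draw $n=\lfloor rk'/8\rfloor$ independent points from the normalized measure $\nu$, each with weight $1$. Delete every available tile that contains more than $r$ sample points. Also delete every sample point that shares two tiles with another sample point. The remaining points are distinct, and any two remaining rectangles have at most one of them in common.

In the no case there are at most $r^{O(k')}$ choices of at most $k'$ tiles. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ each choice covers at most $(1-1/e+O(\eps_r))n$ points. The deletions preserve this bound.

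In the yes case, fix a sample point and a chosen tile containing it. The expected number of other sample points in the tile is at most $r/4$, so the tile is deleted with probability at most $(e/4)^r$. The intersection of two distinct tiles is at most an $M^{-F-2}$ fraction of the grid, and has mass at most $q^FM^{-F-2}$. So the point is deleted with probability $O(F^2rq^F/M)=o(1)$. By Markov's inequality, with probability at least $0.9$ the optimum is at least $(1-1/r)n$.

For a large enough absolute constant $C$, an algorithm with ratio $1-1/e+C\eps_r$ would distinguish the two cases. This proves (a). It also proves (c), since shattering three points requires two sets with two common points.

For (b), we use a lifting in the manner of~\cite{PT}. When all coordinates are integers, $(X,Y)$ lies in $[a,b]\times[c,d]$ if and only if
\[
5^{a-X}+5^{X-b}+5^{c-Y}+5^{Y-d}\le4.
\]
This is a linear inequality in $(5^X,5^{-X},5^Y,5^{-Y})\in\R^4$. All the numbers have polynomially many bits, because $0\le X,Y<M^F$.
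\end{proof}

Letting $r$ grow gives the exact threshold for the two geometric problems.

\begin{corollary}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, for no $\eps>0$ is there a polynomial-time $(1-1/e+\eps)$-approximation for \mcp{} with axis-parallel rectangles in $\R^2$, or with halfspaces in $\R^4$.
\end{corollary}

Our last result is unconditional and places no restriction on the sets.

\begin{theorem}\label{thm:gap}
Let $n\ge2k$ and $r=\lceil n/k\rceil$. Over instances with $n$ elements and budget $k$, the worst-case ratio of the optimum to $\Lambda$ is $1-1/e+\Theta(1/k+\eps_r)$. Over all instances with $n$ elements, it is $1-1/e+\Theta((\ln n/n)^{1/3})$. Both guarantees are achieved in randomized polynomial time.
\end{theorem}
\begin{proof}
The greedy algorithm has ratio $1-(1-1/k)^k=1-1/e+\Omega(1/k)$ with respect to $\Lambda$. Taking the better of its output and that of Theorem~\ref{thm:main} gives the first guarantee.

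For the converse we may assume $k\ge4$. Take $rk$ sets, and put each element, independently, into $r$ of them chosen uniformly at random. With unit weights, $x_S=1/r$ shows that $\Lambda=n$. A fixed family of $k$ sets misses each element with probability
\[
\prod_{i=0}^{k-1}\Big(1-\frac r{rk-i}\Big)\ge\Big(1-\frac r{(r-1)k}\Big)^k\ge\frac1e-O\Big(\frac1k+\frac1r\Big).
\]
There are at most $(er)^k$ such families. By Hoeffding's inequality, with positive probability none of them covers more than $(1-1/e+O(1/k+\eps_r))n$ elements.

For the second statement, put $k^*=\lceil(n/\ln n)^{1/3}\rceil$. Use the greedy algorithm when $k\le k^*$, and Theorem~\ref{thm:main} with $r=\lceil n/k^*\rceil$ when $k>k^*$. The random instance with $k=k^*$ gives the matching bound.
\end{proof}

\section{Open Questions}

Three questions remain.
\begin{itemize}
\item What is the leading constant in the advantage $\Theta(\sqrt{\log r/r})$? Does a simple combinatorial algorithm achieve an advantage of this order?
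\item Does Theorem~\ref{thm:main} extend from a cardinality constraint to a matroid constraint?
\item Can the reduction in Theorem~\ref{thm:hard} be made deterministic?
\end{itemize}

\appendix
\section{Missing proofs from Section~\ref{sec:lb}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
We use the hardness of Label Cover~\cite{ALMSS,Raz}, in the regular form of~\cite{Feige}. An instance is a biregular bipartite graph with sides $A$ and $B$, with a map $\pi_{ab}:\Sigma\to\Sigma'$ on each edge. A labeling satisfies the edge $ab$ if $\pi_{ab}$ maps the label of $a$ to the label of $b$. For every fixed $\theta\in(0,1/2)$, it is NP-hard to distinguish instances in which all edges can be satisfied from those in which at most a $\theta$ fraction can. This holds with both alphabet sizes and all degrees at most $\theta^{-O(1)}$. We take $\theta=r^{-7}$.

An element is a tuple $(b,a_1,\dots,a_r,y)$, where $b\in B$, the $a_j$ are neighbors of $b$ (not necessarily distinct), and $y:\Sigma'\to\{1,\dots,r\}$. For each $a\in A$ and $\sigma\in\Sigma$ there is a set. It contains the elements for which some $j$ satisfies $a_j=a$ and $y(\pi_{ab}(\sigma))=j$.

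Put $k=|A|$, so that $m=|\Sigma|k\le r^{O(1)}k$. In a uniformly random element, each $a_j$ is uniform in $A$. Hence each set contains at most a fraction $r\cdot\frac1k\cdot\frac1r=\frac1k$ of the elements. Two sets can meet only if their vertices have a common neighbor. A greedy coloring therefore uses a number of colors bounded in terms of $r$.

If a labeling satisfies all edges, its $k$ sets cover everything: take $j$ to be the value of $y$ at the label of $b$.

Suppose that no labeling satisfies more than a $\theta$ fraction of the edges. A family of $tk$ sets assigns to each $a$ a list $L_a\subseteq\Sigma$, and the average list size is $t$. Draw a uniformly random element. By Markov's inequality, the probability that some $|L_{a_j}|$ exceeds $r^2$ is at most $t/r$.

For $j\ne j'$, let $p$ be the probability that $L_{a_j}$ and $L_{a_{j'}}$ both have size at most $r^2$ and that their images in $\Sigma'$ meet. Label each $a$ with a random member of its list. Independently, label each $b$ with the image of a random member of the list of a random neighbor. Use arbitrary labels when a list is empty. This satisfies an expected fraction at least $p/r^4$ of the edges, so $p\le r^{-3}$.

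Thus the $r$ images are pairwise disjoint, except with probability at most $(t+1)/r$. When they are disjoint, the probability over $y$ that the element is missed is at least $(1-1/r)^{\sum_j|L_{a_j}|}$. By Jensen's inequality, the missed fraction is at least
\[
(1-1/r)^{rt}-(t+1)/r.
\]
This function of $t$ is convex and decreasing. For a random family with $\E t\le1+1/r$, its expectation is therefore at least $1/e-O(1/r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
By Hoeffding's inequality, (a) fails with probability at most $4M\exp(-2\eta^2M/q^2)=e^{-\Omega(\sqrt M)}$.

For (b), let $\mathcal K$ be the convex hull of the arrays $\phi(x)\phi'(y)$ in which $\phi$ and $\phi'$ take values $\pm1$. It is closed under negation, and it contains all such products with values in $[-1,1]$. For $0\le h\le g$, the minimax theorem gives
\[
\min_{0\le\tilde h\le1}\ \max_{\Psi\in\mathcal K}\E(h-\tilde h)\Psi
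=\max_{\Psi\in\mathcal K}\big(\E\,h\Psi-\E\,\Psi_+\big)
\le\max_{\Psi\in\mathcal K}\E(g-1)\Psi_+ .
\]
It remains to bound the right side by $\eta$.

Put $p=\lceil(2q/\eta)^2\rceil$. Given $\Psi\in\mathcal K$, sample $p$ sign products from a convex combination representing it. Their average has expected mean squared distance at most $1/p$ from $\Psi$. So some average $\Psi'$ of $p$ sign products satisfies $\E|\Psi-\Psi'|\le\eta/(2q)$. Since $|g-1|\le q$, it suffices to have $\E(g-1)\Psi'_+\le\eta/2$ for every such average.

There are at most $4^{Mp}$ averages. By Hoeffding's inequality, each violates the bound with probability at most $\exp(-\eta^2M^2/(2q^2))$. For our choice of $M$, the total failure probability is at most $e^{-M}$.
\end{proof}

\end{document}
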